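\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\TrGr}{\operatorname{TrGr}}
\newcommand{\TrCh}{\operatorname{TrCh}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Det}{\operatorname{det}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Tropical Chow Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

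\begin{document}

\begin{abstract}
To a tropical variety $\Sigma$ of codimension $k+1$ in $\R^{n+1}/\R$, Tripoli associated a hypersurface $Z_\Sigma$ of the tropical Grassmannian, and conjectured that it determines $\Sigma$. We prove the conjecture for all $k$ and $n$ by an explicit inversion formula. We then prove a tropical Chow--van der Waerden theorem, which identifies the tropical polynomials that are Chow forms. It follows that all effective tropical cycles of given dimension and degree, realizable or not, are parametrized by a compact polyhedral subset of a tropical projective space. In degree one this set is the Dressian.
\end{abstract}

\maketitle

\section{Introduction}

A variety $X\subset\PP^n$ of dimension $d=n-k-1$ is determined by its Chow hypersurface $Z_X\subset\Gr(k,n)$, the set of $k$-planes that meet $X$. Writing a $k$-plane as an intersection of $d+1$ hyperplanes turns the equation of $Z_X$ into a polynomial $F_X(U_0,\ldots,U_d)$, the \emph{Chow form}. Chow and van der Waerden \cite{CvdW} characterized the polynomials that arise in this way, and so constructed the Chow variety. In this paper we carry out the same program for tropical varieties.

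Fink \cite{Fink} attached a subdivided Chow polytope to every tropical variety, and found two surfaces for which these coincide. Tripoli \cite{Tri} introduced a finer invariant. Let $\Gamma_0\subset\TrGr(k,n)$ be the tropicalization of the variety of $k$-planes through $[1:\ldots:1]$, and let $\varphi(x)=(\sum_{i\in I}x_i)_I$. The \emph{tropical Chow hypersurface} of a $d$-dimensional tropical variety $\Sigma$ is the weighted Minkowski sum
\[
Z_\Sigma=\varphi(\Sigma)+\Gamma_0 .
\]
Tripoli showed that $\Trop(Z_X)=Z_{\Trop(X)}$. He conjectured that $Z_\Sigma$ always determines $\Sigma$, and proved this for one-dimensional fans in $\R^4/\R$. Our first result settles the conjecture.

\begin{introthm}\label{thm:A}
For all $0\le k<n$ the map $\Sigma\mapsto Z_\Sigma$ is injective, even on complexes that are unbalanced or have negative weights. Moreover, for any fixed $I$, the complex $\Sigma$ is determined by the push-forward of $Z_\Sigma$ to the $(k+1)(n-k)$ coordinates $p_{I\cup j\setminus i}-p_I$, where $i\in I$ and $j\notin I$.
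\end{introthm}

To obtain a parameter space one must also know which hypersurfaces occur. We answer this in the coordinates of Chow and van der Waerden. Write $\langle u,x\rangle=\min_i(u_i+x_i)$, and let $H_u$ be the tropical hyperplane on which this minimum is attained at least twice. Every effective tropical cycle $\Sigma$ of dimension $d\geq 1$ and degree $\delta$ in the tropical projective space $\TP^n$ has a \emph{tropical Chow form} $R_\Sigma(u_0,\ldots,u_d)$, which again determines $\Sigma$. The classical characterization then holds with no additional conditions.

\begin{introthm}\label{thm:B}
Let $R(u_0,\ldots,u_d)$ be a tropical polynomial function, homogeneous of degree $\delta$ in each $u_a\in\R^{n+1}$. Then $R$ is the Chow form of an effective tropical cycle if and only if the following conditions hold.
\begin{enumerate}
\item[(C1)] $R$ is symmetric in $u_0,\ldots,u_d$.
\item[(C2)] For all $u_1,\ldots,u_d$ there are $x^1,\ldots,x^\delta\in\TP^n$ such that $R(u_0,\ldots,u_d)-\sum_j\langle u_0,x^j\rangle$ does not depend on $u_0$.
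\item[(C3)] These points lie on $H_{u_1}\cap\ldots\cap H_{u_d}$.
\item[(C4)] If one of these points lies on $H_{v_0}\cap\ldots\cap H_{v_d}$, then $(v_0,\ldots,v_d)$ lies on the tropical hypersurface of $R$.
\end{enumerate}
\end{introthm}

In the last section we apply this to construct the tropical Chow variety.

\begin{introthm}\label{thm:C}
The coefficients of $R_\Sigma$ identify the set of effective tropical cycles of dimension $d\geq1$ and degree $\delta$ in $\TP^n$ with a compact subset $\TrCh(d,\delta,n)$ of a tropical projective space. It meets each stratum in the support of a rational fan. For $\delta=1$ it is the Dressian. If the valuation of the ground field is onto $\R$, the tropicalizations of algebraic cycles form a closed polyhedral subset of it.
\end{introthm}

The Minkowski sum that defines $R_\Sigma$ is not new. For $\Sigma=\Trop(X)$ it appears in work of Fang \cite[Proposition 3.2]{Fang}, and there are similar formulas for tropical resultants \cite{DFS,JY}. The idea of recovering a cycle by factoring its Chow form in one set of variables is that of \cite{CvdW}. Among earlier parameter spaces, the tropicalized Hilbert scheme of Alessandrini and Nesci \cite{AN} sees only realizable tropical varieties, and in general represents them more than once. Katz \cite{Katz} used the classical Chow variety to study the realizations of a fixed complex, and Yu \cite{Yu} proved a finiteness theorem for tropical curves of bounded area. That tropical varieties of degree one are tropical linear spaces is proved in \cite{Fink}.

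\subsection*{Notation}
We set $[n+1]=\{0,\ldots,n\}$ and $N=\binom{n+1}{k+1}$. For $\emptyset\ne S\subset[n+1]$ we put $V_S=\R^S/\R(1,\ldots,1)$, and $V=V_{[n+1]}$. The compact space $\TP^n$ consists of the vectors in $(\R\cup\{\infty\})^{n+1}$ with some finite entry, modulo $\R(1,\ldots,1)$. Its strata are the $V_S$, where $S$ is the set of finite coordinates. In the expression $\langle u,x\rangle$ we represent $x$ with $\min_ix_i=0$. Algebraic varieties are defined over an algebraically closed field with a nontrivial real valuation.

Polyhedra have rational slopes and arbitrary real constant terms, and $N_\sigma$ is the lattice of integer vectors parallel to $\sigma$. An \emph{$r$-chain} is a finite rational combination $\sum m_\sigma[\sigma]$ of $r$-dimensional polyhedra, up to subdivision. A \emph{tropical variety} is a balanced chain with nonnegative integer weights, and $|\Sigma|$ is its support. For an integral linear map $g$ we put $g_*[\sigma]=[N_{g(\sigma)}:g(N_\sigma)]\,[g(\sigma)]$ if $g$ is injective on $\sigma$, and $g_*[\sigma]=0$ otherwise. Push-forward is functorial and preserves balancing; see \cite[\S\S2--3]{Fink}. In these terms $Z_\Sigma$ is the push-forward of $\Sigma\times\Gamma_0$ under $(x,p)\mapsto\varphi(x)+p$. \emph{Generic} means outside a finite union of affine hyperplanes.

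\section{Incidence hypersurfaces}\label{sec:inc}

In this section we study tuples of tropical hyperplanes with a common point on a given chain.

Let $A\subset[n+1]$ with $|A|\ge2$. For $u\in\R^A$ we denote by $H_u$ the set of $x$ for which $\min_{i\in A}(u_i+x_i)$ is attained at least twice. A \emph{difference} is a linear form $\alpha=x_i-x_j$ with $i\neq j$, considered up to sign. We say that $x$ lies on the \emph{facet} $\alpha$ of $H_u$ if the minimum is attained exactly at $i$ and $j$. It lies on the \emph{closed facet} $\alpha$ if the minimum is attained at least at $i$ and $j$. Let $H_A\subset V_A$ be the hyperplane with $u=0$ and all weights one. Then $x\in V$ lies on $H_u$ exactly when $u\in H_A-x|_A$.

\begin{lemma}\label{lem:orth}
For $b\in(\R\cup\{-\infty\})^m$ let $\chi_b$ be the indicator function of the orthant $\{y\in\R^m\mid y_l>b_l\text{ for all }l\}$. Let $f=\sum n_b\chi_b$ be a finite sum.
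\begin{enumerate}
\item If $f=0$ almost everywhere, then all $n_b$ vanish.
\item If $b\in\R^m$ and $\varepsilon>0$ is small, then $n_b=\sum_{s\in\{\pm1\}^m}s_1\cdots s_m\,f(b+\varepsilon s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose $b$ is coordinatewise minimal with $n_b\ne0$. Then $f(y)=n_b$ whenever each $y_l$ is slightly larger than $b_l$ (very negative, if $b_l=-\infty$). For (2), the alternating sum of $\chi_{b'}$ is a product over $l$, whose $l$-th factor is $1$ if $b'_l=b_l$ and $0$ otherwise.
\end{proof}

\begin{remark}\label{rem:orth}
Fix $\alpha=x_i-x_j$ and $c\in\R$. On the hyperplane $\{\alpha(u)=-c\}\subset V_A$ use the coordinates $u_l-u_i$, for $l\ne i,j$. Let $x\in\TP^n$ have $x_i,x_j$ finite and $\alpha(x)=c$. The $u$ for which $x$ lies on the facet $\alpha$ of $H_u$ form the orthant with corner $(x_i-x_l)_l$. This corner determines $x|_A$.
\end{remark}

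\begin{definition}
Let $\cA=(A_0,\ldots,A_d)$ be subsets of $[n+1]$ of size at least two, and let $\Sigma$ be a $d$-chain in $V$. The \emph{incidence hypersurface} $D_\cA(\Sigma)$ is the push-forward of $\Sigma\times H_{A_0}\times\ldots\times H_{A_d}$ under
\[
g(x,h_0,\ldots,h_d)=(h_0-x|_{A_0},\ldots,h_d-x|_{A_d}).
\]
It is a chain of codimension one in $V_{A_0}\times W$, where $W=V_{A_1}\times\ldots\times V_{A_d}$.
\end{definition}

For a $d$-dimensional polyhedron $\sigma$ we write $\Det_\sigma(\alpha_1,\ldots,\alpha_d)$ for the absolute value of the determinant of $(\alpha_1,\ldots,\alpha_d)\colon N_\sigma\to\mathbb Z^d$. If it is nonzero, the differences $\alpha_a$ are \emph{independent on} $\sigma$. In that case the equations $\alpha_a(u_a+x)=0$ have a unique solution $x(\bu)$ in the affine span of $\sigma$, for each $\bu=(u_1,\ldots,u_d)$. Let $\Omega(\sigma;\alpha_1,\ldots,\alpha_d)$ be the set of $\bu$ such that $x(\bu)$ lies in the relative interior of $\sigma$ and on the facet $\alpha_a$ of each $H_{u_a}$. Provided $\alpha_a$ involves only coordinates in $A_a$, this set is open, convex and nonempty.

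Let $\cP$ be a polyhedral complex of dimension at most $d$. We call $\bu$ \emph{transverse} to $\cP$ if each point of $|\cP|\cap H_{u_1}\cap\ldots\cap H_{u_d}$ lies in the relative interior of a $d$-cell $\sigma$, and on facets $\alpha_1,\ldots,\alpha_d$ that are independent on $\sigma$. There are then finitely many such points. A generic $\bu$ is transverse, because for any other choice of a cell $\sigma$ and of cones $f_a$ of $H_{A_a}$, the image of $\sigma\times f_1\times\ldots\times f_d$ in $W$ has positive codimension. If $\Sigma=\sum m_\sigma[\sigma]$ is a chain on $\cP$ and $\bu$ is transverse, we sum over these points to define
\[
\Sigma\cdot\bu=\sum_x m_\sigma\Det_\sigma(\alpha_1,\ldots,\alpha_d)\,[x].
\]

Let $\pr\colon V_{A_0}\times W\to W$ be the projection. The \emph{slice} of a codimension-one chain $\sum m_\tau[\tau]$ over a generic $\bu\in W$ is the chain
\[
\sum m_\tau\,[N_W:\pr(N_\tau)]\,\big[\{u_0\mid(u_0,\bu)\in\tau\}\big]
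\]
in $V_{A_0}$, where $\tau$ runs over the cells with $\dim\pr(\tau)=\dim W$. If $\tau$ has primitive normal vector $(\nu_0,\nu')$, the index in this formula is the lattice length of $\nu_0$. Hence slicing the weighted hypersurface of a tropical polynomial $R$ gives the weighted hypersurface of $R(\,\cdot\,,\bu)$.

\begin{proposition}\label{prop:slice}
Let $\bu$ be generic and write $\Sigma\cdot\bu=\sum n_x[x]$. The slice of $D_\cA(\Sigma)$ over $\bu$ is $\sum n_x\,(H_{A_0}-x|_{A_0})$.
\end{proposition}
\begin{proof}
Consider a maximal cell $\rho=\sigma\times f_0\times\ldots\times f_d$, where $f_a$ is the closed facet $\alpha_a$ of $H_{A_a}$. The lattice $\pr g(N_\rho)$ contains $N_{f_1}\times\ldots\times N_{f_d}$, and $(\alpha_1,\ldots,\alpha_d)$ identifies the quotient of $N_W$ by this product with $\mathbb Z^d$. So $\rho$ contributes to the slice only if $\alpha_1,\ldots,\alpha_d$ are independent on $\sigma$, and in that case
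\[
[N_W:\pr g(N_\rho)]=\Det_\sigma(\alpha_1,\ldots,\alpha_d).
\]
The kernel of $\pr\circ g$ on $N_\rho$ is then $N_{f_0}$, and $g$ maps it isomorphically onto a saturated sublattice. Thus $g$ is injective on $\rho$, and $g(N_\rho)$ contains $N_{g(\rho)}\cap\ker\pr$. It follows that
\[
[N_{g(\rho)}:g(N_\rho)]\,[N_W:\pr(N_{g(\rho)})]=[N_W:\pr g(N_\rho)].
\]
Finally, the fiber of $g(\rho)$ over $\bu$ is $f_0-x(\bu)|_{A_0}$ if $\bu\in\Omega(\sigma;\alpha_1,\ldots,\alpha_d)$, and is empty otherwise. Summing over $\rho$ gives the result.
\end{proof}

\section{Recovering a tropical variety from its Chow hypersurface}

In this section we prove Theorem~\ref{thm:A}. We need no description of the cones of $\Gamma_0$, because in an affine chart of the Grassmannian it becomes a product of hyperplanes.

Fix $I\subset[n+1]$ of size $k+1$, with complement $\{j_0,\ldots,j_d\}$, and put $A_a=I\cup\{j_a\}$. Define
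\[
\pi\colon\R^N/\R\longrightarrow V_{A_0}\times\ldots\times V_{A_d},\qquad \pi(p)_a=(p_{A_a\setminus i})_{i\in A_a}.
\]
This is the projection to the coordinates listed in Theorem~\ref{thm:A}.

We use the multiplicity formula of Sturmfels and Tevelev \cite[Theorem 1.1]{ST}, proved for arbitrary valuations in \cite[Theorem 13.17]{Gub}. It implies that if a homomorphism of tori maps a subvariety $Y$ birationally to a subvariety $Y'$, then the associated linear map pushes $\Trop(Y)$ forward to $\Trop(Y')$.

\begin{lemma}\label{lem:chart}
For every $d$-chain $\Sigma$ in $V$ we have $\pi_*Z_\Sigma=D_\cA(\Sigma)$.
\end{lemma}
\begin{proof}
A $k$-plane with nonzero Pl\"ucker coordinates $P_J$ is cut out by the $d+1$ equations $\sum_{i\in A_a}\pm P_{A_a\setminus i}X_i=0$. The ratios of their coefficients are the coordinates of the standard chart $\{P_I\ne0\}$. The plane contains $[1:\ldots:1]$ exactly when the coefficients of each equation sum to zero. So the monomial map associated to $\pi$ sends the variety of such planes birationally to a product of hyperplanes with coefficients $\pm1$. Hence $\pi_*\Gamma_0=H_{A_0}\times\ldots\times H_{A_d}$.

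On the other hand $\pi(\varphi(x))_a=(\sum_{l\in A_a}x_l-x_i)_{i\in A_a}$, which equals $-x|_{A_a}$ in $V_{A_a}$. The lemma follows from functoriality of push-forward.
\end{proof}

\begin{lemma}\label{lem:choice}
Let $\sigma\subset V$ be a polyhedron of dimension $d$. After renumbering $j_0,\ldots,j_d$, there are $i_1,\ldots,i_d\in I$ such that the differences $\alpha_a=x_{j_a}-x_{i_a}$, for $1\le a\le d$, are independent on $\sigma$.
\end{lemma}
\begin{proof}
Consider the forms $\ell_a=\sum_{i\in I}t_{ai}(x_{j_a}-x_i)$ for $0\le a\le d$, with real coefficients satisfying $\sum_it_{ai}=1$. As the coefficients vary, the common kernel of these forms runs over a dense set of $k$-dimensional subspaces of $V$. Since $k+d<n$, for some choice this kernel contains no nonzero vector parallel to $\sigma$. Then $d$ of the forms $\ell_a$ are independent on $\sigma$. Expanding their determinant multilinearly gives the claim.
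\end{proof}

\begin{theorem}\label{thm:inv}
Let $\Sigma$ be a $d$-chain on a polyhedral complex in $V$, and let $\sigma$ be a $d$-cell of weight $m_\sigma$. Choose $\alpha_1,\ldots,\alpha_d$ as in Lemma~\ref{lem:choice}, a generic $\bu\in\Omega(\sigma;\alpha_1,\ldots,\alpha_d)$, and $i_0\in I$. Put $z=-x(\bu)|_{A_0}$. Let $w$ be the weight function of the slice of $\pi_*Z_\Sigma$ over $\bu$, on the hyperplane through $z$ where $x_{j_0}-x_{i_0}$ is constant. Then, for small $\varepsilon>0$,
\begin{equation}\label{eq:inv}
m_\sigma\Det_\sigma(\alpha_1,\ldots,\alpha_d)=\sum_{s\in\{\pm1\}^{I\setminus i_0}}\Big(\prod_l s_l\Big)\,w\Big(z+\varepsilon\sum_ls_le_l\Big).
\end{equation}
In particular the linear map $\Sigma\mapsto\pi_*Z_\Sigma$ is injective, and Theorem~\ref{thm:A} holds.
\end{theorem}
\begin{proof}
Write $x=x(\bu)$ and $\Sigma\cdot\bu=\sum n_y[y]$. By Lemma~\ref{lem:chart} and Proposition~\ref{prop:slice}, the slice is $\sum n_y(H_{A_0}-y|_{A_0})$. By Lemma~\ref{lem:orth} and Remark~\ref{rem:orth}, the right side of \eqref{eq:inv} is the sum of the $n_y$ with $y|_{A_0}=x|_{A_0}$.

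Take such a $y$, and choose representatives with $y_i=x_i$ for all $i\in A_0$. For $a\ge1$ the minimum of $u_{ai}+y_i$ over $i\in I$ is attained only at $i_a$. Since $y\in H_{u_a}$, we get
\[
u_{aj_a}+y_{j_a}=u_{ai_a}+y_{i_a}=u_{aj_a}+x_{j_a}.
\]
So $y=x$, and the sum reduces to $n_x$, which is the left side of \eqref{eq:inv}. If $\pi_*Z_\Sigma=0$, the formula shows that every $m_\sigma$ vanishes.
\end{proof}

\begin{remark}
The number of coordinates in Theorem~\ref{thm:A} is optimal. A tropical variety $\Sigma$ has $\dim Z_\Sigma=(k+1)(n-k)-1$. The push-forward of $Z_\Sigma$ to a space of at most this dimension is zero or a multiple of the whole space, so it does not distinguish $\Sigma$ from its translates. The weights are needed as well: an example in \cite[\S3]{Tri} shows that $|Z_\Sigma|$ does not determine $|\Sigma|$.
\end{remark}

\section{Tropical Chow forms}

In this section we define $R_\Sigma$ and prove Theorem~\ref{thm:B}. From now on $d\ge1$; cycles of dimension zero are parametrized by the symmetric powers of $\TP^n$. All hyperplanes $H_u\subset\TP^n$ now have $u\in\R^{n+1}$.

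Let $M$ be the set of nonnegative integer $(d+1)\times(n+1)$ matrices with all row sums $\delta$. A \emph{form of degree $\delta$} is a function
\[
R(u_0,\ldots,u_d)=\min_{m\in M}\Big(c_m+\sum_{a,i}m_{ai}u_{ai}\Big),
\]
where the $c_m\in\R\cup\{\infty\}$ are not all infinite. Its hypersurface $\cV(R)$ is the set where the minimum is attained at least twice, or equivalently where $R$ is not differentiable. We say that $R$ \emph{splits over} $\bu=(u_1,\ldots,u_d)$ if $R(\,\cdot\,,\bu)-\sum_{j=1}^\delta\langle\,\cdot\,,x^j\rangle$ is constant for some $x^j\in\TP^n$. We then write $C_R(\bu)=\sum_j[x^j]$, a point of the compact space $\operatorname{Sym}^\delta\TP^n$.

\begin{lemma}\label{lem:split}\leavevmode
\begin{enumerate}
\item The cycle $C_R(\bu)$ is unique.
\item Suppose $R^t\to R$ coefficientwise, $\bu^t\to\bu$, and $R^t$ splits over $\bu^t$. Then $R$ splits over $\bu$, and $C_{R^t}(\bu^t)\to C_R(\bu)$.
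\item If $R$ splits over every $\bu$, then for each $S$ the part of $C_R(\bu)$ in $V_S$ has constant degree and depends continuously on $\bu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivative of $\langle u,x\rangle$ with respect to $u_i$ is zero if $x_i=\infty$. Otherwise it is, almost everywhere, the indicator function of the orthant given by $u_l-u_i>x_i-x_l$ for $l\neq i$. So (1) follows from Lemma~\ref{lem:orth}.

The pairing $\langle u,x\rangle$ is continuous on $\R^{n+1}\times\TP^n$. Hence every limit point of $C_{R^t}(\bu^t)$ splits $R$ over $\bu$. Compactness and (1) give (2).

For (3), note that the number of points of $C_R(\bu)$ with $x_i<\infty$, counted with multiplicity, is the largest exponent of $u_{0i}$ in $R$. It does not depend on $\bu$. Therefore no finite coordinate of a point becomes infinite in a limit $\bu^t\to\bu$, and (3) follows from (2).
\end{proof}

An \emph{effective tropical cycle} of dimension $d$ in $\TP^n$ is a formal sum $\Sigma=\sum_S\Sigma_S$, where $\Sigma_S$ is a $d$-dimensional tropical variety in $V_S$, possibly zero. We put $|\Sigma|=\bigcup_S|\Sigma_S|$ and $\Sigma\cdot\bu=\sum_S\Sigma_S\cdot\bu$.

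If $\Sigma_S\ne0$, we apply Section~\ref{sec:inc} inside $V_S$, with $\cA=(S,\ldots,S)$. The chain $D_\cA(\Sigma_S)$ is a tropical variety of codimension one. It is therefore the weighted hypersurface of a tropical Laurent polynomial \cite[Proposition 3.3.10]{MS}, unique as a function up to a monomial factor. We choose this factor so as to get a polynomial $R_{\Sigma_S}$ in the variables $u_{ai}$, $i\in S$, in which the least exponent of every variable is zero.

\begin{definition}
The \emph{tropical Chow form} of $\Sigma$ is the function $R_\Sigma=\sum_SR_{\Sigma_S}$. It is defined up to an additive constant.
\end{definition}

\begin{proposition}\label{prop:form}
The function $R_\Sigma$ is a symmetric form that splits over every $\bu$. The points of $C_{R_\Sigma}(\bu)$ lie on $|\Sigma|\cap H_{u_1}\cap\ldots\cap H_{u_d}$, and $C_{R_\Sigma}(\bu)=\Sigma\cdot\bu$ for generic $\bu$. Moreover $R_\Sigma$ determines $\Sigma$.
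\end{proposition}
\begin{proof}
Suppose first that $\Sigma=\Sigma_S\neq0$, so that $|S|\ge d+1\geq2$. By construction $R_\Sigma$ is homogeneous in each $u_a$. A permutation of the $u_a$ preserves $D_\cA(\Sigma)$ and the normalization, so it changes $R_\Sigma$ by a constant. Evaluating at the origin shows that this constant is zero.

Let $\bu$ be generic, with $\Sigma\cdot\bu=\sum n_x[x]$. By Proposition~\ref{prop:slice}, the functions $R_\Sigma(\,\cdot\,,\bu)$ and $\sum n_x\langle\,\cdot\,,x\rangle$ have the same weighted hypersurface. In both, the least exponent of each variable is zero, so they differ by a constant. The assertions for arbitrary $\bu$ follow from Lemma~\ref{lem:split}, and those for arbitrary $\Sigma$ follow by summing over $S$.

Finally, $m_\sigma\Det_\sigma(\alpha_1,\ldots,\alpha_d)$ is the multiplicity of $x(\bu)$ in $C_{R_\Sigma}(\bu)$ for generic $\bu\in\Omega(\sigma;\alpha_1,\ldots,\alpha_d)$. So two cycles with the same Chow form have the same weights on a common polyhedral complex.
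\end{proof}

The degree of $R_\Sigma$ is thus the number of intersection points of $\Sigma$ with $d$ generic hyperplanes, which is the usual \emph{degree} of $\Sigma$. We write $\Sigma\cdot\bu$ for $C_{R_\Sigma}(\bu)$ for all $\bu$. Being the limit of nearby transverse intersections, this is the stable intersection of $\Sigma$ with $H_{u_1},\ldots,H_{u_d}$.

To prove (C4) we must show that no lower-dimensional piece of the Minkowski sum lies outside the support of $D_\cA(\Sigma)$. We use the stable intersection $\Sigma\cap_{\rm st}H_v$ of a $d$-dimensional tropical variety with one hyperplane. It is a tropical variety of dimension $d-1$. Its support is the union of the sets $\sigma\cap f$, where $\sigma$ is a maximal cell and $f$ is a closed facet whose difference is not constant on $\sigma$ \cite[Definition 3.6.5 and Theorem 3.6.10]{MS}.

\begin{lemma}\label{lem:pure}
Let $\Sigma\subset V_S$ be a tropical variety of dimension $e\ge0$, and let $r\ge e$. Suppose that $Y=|\Sigma|\cap H_{v_1}\cap\ldots\cap H_{v_r}$ is nonempty. Then some point of $Y$ lies on a maximal cell $\sigma$ of $\Sigma$, and on closed facets of $e$ of the hyperplanes whose differences are independent on $\sigma$.
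\end{lemma}
\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. It suffices to find $a$ such that $\Sigma\cap_{\rm st}H_{v_a}$ meets $Y$. Indeed, we can then apply induction to this variety and the other hyperplanes. Each of its maximal cells lies in some $\sigma\cap f$ as above, and $f$ supplies the last difference.

Suppose there is no such $a$. Let $y\in Y$, and let $i,j$ be two indices attaining the minimum in $\langle v_a,y\rangle$. Then $x_i-x_j$ is constant on every maximal cell through $y$. So for each $a$ the set of indices attaining the minimum is constant on a neighborhood of $y$ in $|\Sigma|$. Hence $Y$ is open and closed in $|\Sigma|$, and contains a connected component $\Sigma'$. One index $i$ attains the minimum in $\langle v_1,x\rangle$ on all of $\Sigma'$, so every coordinate $x_l-x_i$ is bounded below on $\Sigma'$.

Some $e$ of these coordinates are independent on a cell of $\Sigma'$. They push $\Sigma'$ forward to a nonzero balanced $e$-chain in $\R^e$, whose support must be all of $\R^e$. This contradicts the lower bound.
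\end{proof}

The next statement contains Theorem~\ref{thm:B}. If $R$ satisfies (C2), let $P_S$ be the set of points of $V_S$ that occur in $C_R(\bu)$ for some $\bu$. This set is definable with parameters in the ordered group $(\R,+,<)$. By quantifier elimination it is a finite union of relatively open polyhedra.

\begin{theorem}\label{thm:cvdw}
For a form $R$ the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is the Chow form of an effective tropical cycle.
\item[(b)] $R$ satisfies (C1)--(C4).
\item[(c)] $R$ satisfies (C1)--(C3), and $\dim P_S\le d$ for all $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Proposition~\ref{prop:form} gives (C1)--(C3). It also shows that the hyperplanes in (C4) have a common point on some $|\Sigma_S|$. Apply Lemma~\ref{lem:pure}, and choose any closed facet of the remaining hyperplane through the resulting point. This gives a maximal cell $\sigma\times f_0\times\ldots\times f_d$ on which $g$ is injective, and whose image contains $(v_0|_S,\ldots,v_d|_S)$. All weights are nonnegative, so this point lies in the support of $D_\cA(\Sigma_S)$. Hence $(v_0,\ldots,v_d)\in\cV(R_{\Sigma_S})\subset\cV(R_\Sigma)$.

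(b)$\Rightarrow$(c). Suppose $P_S$ contains a polyhedron $Q$ of dimension $d+1$. Choose differences $\alpha_0,\ldots,\alpha_d$ independent on $Q$. The tuples $(v_0,\ldots,v_d)$ such that some relative interior point of $Q$ lies on the facet $\alpha_a$ of each $H_{v_a}$ form a nonempty open set. By (C4) this set lies in $\cV(R)$, which is impossible.

(c)$\Rightarrow$(a). Choose polyhedral complexes $\cP_S$ in $V_S$, of dimension at most $d$, with $P_S\subset|\cP_S|$. Let $\cP$ be their disjoint union. We construct weights on $\cP$ in four steps.

\smallskip
\emph{Step 1: local multiplicities.} Let $\sigma\in\cP_S$ be a $d$-cell, and let $\alpha_1,\ldots,\alpha_d$ be independent on $\sigma$. Take $\bu^0\in\Omega(\sigma;\alpha_1,\ldots,\alpha_d)$. There is a neighborhood of $x(\bu^0)$ in $V_S$ in which, for all $\bu$ near $\bu^0$, the only point of $|\cP_S|\cap H_{u_1}\cap\ldots\cap H_{u_d}$ is $x(\bu)$. By (C3) and Lemma~\ref{lem:split}(3), the multiplicity of $x(\bu)$ in $C_R(\bu)$ is locally constant. As $\Omega(\sigma;\alpha_1,\ldots,\alpha_d)$ is convex, this multiplicity is a constant
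\[
\mu(\sigma;\alpha_1,\ldots,\alpha_d)\in\mathbb Z_{\ge0}.
\]
By (C1) it is symmetric in the $\alpha_a$.

\smallskip
\emph{Step 2: reciprocity.} Suppose that $(\alpha_1,\alpha_2,\ldots,\alpha_d)$ and $(\alpha_0,\alpha_2,\ldots,\alpha_d)$ are both independent on $\sigma$. We claim that
\begin{equation}\label{eq:rec}
\frac{\mu(\sigma;\alpha_1,\alpha_2,\ldots,\alpha_d)}{\Det_\sigma(\alpha_1,\alpha_2,\ldots,\alpha_d)}
=\frac{\mu(\sigma;\alpha_0,\alpha_2,\ldots,\alpha_d)}{\Det_\sigma(\alpha_0,\alpha_2,\ldots,\alpha_d)}.
\end{equation}
We prove this by computing a jump of the gradient of $R$ in two ways.

Let $\tau$ be any $d$-cell of $\cP$, and let $\beta_0,\ldots,\beta_d$ be differences of rank $d$ on $N_\tau$. The tuples $u=(u_0,\ldots,u_d)$ for which the equations $\beta_a(u_a+y)=0$ have a solution in the affine span of $\tau$ form a hyperplane $\Pi(\tau,\beta)$. Its normal vector is $(\lambda_0\beta_0,\ldots,\lambda_d\beta_d)$, where $\sum\lambda_a\beta_a=0$ is the linear relation on $N_\tau$. Put $\Pi=\Pi(\sigma,\alpha)$, and from now on let the $\lambda_a$ be its coefficients. By Cramer's rule we may take $|\lambda_0|$ and $|\lambda_1|$ to be the left and right denominators in \eqref{eq:rec}.

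Call $u\in\Pi$ \emph{good} if
\begin{itemize}
\item both $\bu=(u_1,u_2,\ldots,u_d)$ and $\bu'=(u_0,u_2,\ldots,u_d)$ are transverse to $\cP$;
\item $u$ lies on no $\Pi(\tau,\beta)$ other than $\Pi$;
\item near $u$, the function $R$ is affine on each side of $\Pi$.
\end{itemize}
Since $\lambda_0\lambda_1\ne0$, the maps $u\mapsto\bu$ and $u\mapsto\bu'$ are surjective on $\Pi$. So a generic point of $\Pi$ is good.

For good $u$ put $Y(u)=|\cP|\cap H_{u_0}\cap\ldots\cap H_{u_d}$. By transversality this set is finite, and each $y\in Y(u)$ lies in the relative interior of a $d$-cell $\tau_y$ and on facets $\beta^y_0,\ldots,\beta^y_d$. Then $u\in\Pi(\tau_y,\beta^y)$, so this hyperplane is $\Pi$. Comparing normal vectors gives $\beta_0^y=\alpha_0$ and $\beta_1^y=\alpha_1$.

The gradient of $R$ jumps across $\Pi$ at $u$ by $\pm w\,(\lambda_0\alpha_0,\ldots,\lambda_d\alpha_d)$, for some $w\ge0$. In the splitting of $R(\,\cdot\,,\bu)$, a summand $\langle\,\cdot\,,y\rangle$ is non-differentiable at $u_0$ exactly when $y\in Y(u)$. Its gradient then jumps by $\alpha_0$, with a sign that is the same for all $y$ by concavity. Hence
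\[
w|\lambda_0|=\sum_{y\in Y(u)}\mu(\tau_y;\alpha_1,\beta_2^y,\ldots,\beta_d^y).
\]
By (C1) we can argue in the same way in the variable $u_1$, using $C_R(\bu')$. This gives the same equation with $\lambda_1$ and $\alpha_0$ in place of $\lambda_0$ and $\alpha_1$. Therefore $\sum_{y\in Y(u)}\eta_y=0$, where
\[
\eta_y=\frac{\mu(\tau_y;\alpha_1,\beta_2^y,\ldots,\beta_d^y)}{|\lambda_0|}-\frac{\mu(\tau_y;\alpha_0,\beta_2^y,\ldots,\beta_d^y)}{|\lambda_1|}.
\]

It remains to separate the terms of this sum. Fix a generic $\bu\in\Omega(\sigma;\alpha_1,\ldots,\alpha_d)$ and put $x=x(\bu)$. Then $(u_0,\bu)\in\Pi$ exactly when $\alpha_0(u_0)=-\alpha_0(x)$, and almost all such $u_0$ give good points. Let $Y$ be the finite set of $y\in|\cP|\cap H_{u_1}\cap\ldots\cap H_{u_d}$ at which both coordinates in $\alpha_0$ are finite and $\alpha_0(y)=\alpha_0(x)$. For good $u=(u_0,\bu)$, the set $Y(u)$ consists of those $y\in Y$ whose orthant, in the sense of Remark~\ref{rem:orth}, contains $u_0$. Distinct points have distinct orthants, and $\eta_y$ does not depend on $u_0$. By Lemma~\ref{lem:orth}, every $\eta_y$ is zero. The equation $\eta_x=0$ is \eqref{eq:rec}.

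\smallskip
\emph{Step 3: the weights.} Any two sets of $d$ differences that are independent on $\sigma$ are joined by a sequence of single basis exchanges. So the ratio in \eqref{eq:rec} is a number $m_\sigma\ge0$ depending only on $\sigma$. The differences $x_l-x_i$, for fixed $i\in S$, are lattice coordinates on $V_S$, and $N_\sigma$ is saturated. Hence the numbers $\Det_\sigma(\alpha_1,\ldots,\alpha_d)$ have greatest common divisor one, and $m_\sigma$ is an integer. Put $\Sigma_S=\sum_{\sigma\in\cP_S}m_\sigma[\sigma]$ and $\Sigma=\sum_S\Sigma_S$. By (C3),
\begin{equation}\label{eq:C}
C_R(\bu)=\Sigma\cdot\bu\quad\text{for every $\bu$ transverse to $\cP$.}
\end{equation}

\smallskip
\emph{Step 4: balancing.} Let $\tau\in\cP_S$ have dimension $d-1$, and let $x$ be a relative interior point. For each $d$-cell $\sigma\supset\tau$ let $\nu_\sigma\in N_\sigma$ generate $N_\sigma/N_\tau$ and point into $\sigma$. Choose differences $\alpha_2,\ldots,\alpha_d$ independent on $\tau$, and let $\alpha_1$ be any difference on $V_S$. Write $\alpha=(\alpha_1,\ldots,\alpha_d)\colon V_S\to\R^d$. For a basis $b_2,\ldots,b_d$ of $N_\tau$ define the linear form
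\[
\ell(\nu)=\det\big(\alpha(\nu),\alpha(b_2),\ldots,\alpha(b_d)\big).
\]
Then $|\ell(\nu_\sigma)|=\Det_\sigma(\alpha_1,\ldots,\alpha_d)$.

Choose $\bu^0$ so that $x$ lies on the facet $\alpha_a$ of each $H_{u_a^0}$. For $\bu$ near $\bu^0$, the intersection of the $H_{u_a}$ is given near $x$ by $\alpha(y-x)=t$, where $t_a=\alpha_a(u_a^0-u_a)$. Let $t$ be small and generic. This equation has a solution in $\sigma$ exactly when $\alpha(\nu_\sigma)$ and $t$ lie strictly on the same side of the hyperplane spanned by $\alpha(N_\tau)$. By \eqref{eq:C}, the total multiplicity of $C_R(\bu)$ near $x$ is therefore
\[
\sum_{\ell(\nu_\sigma)>0}m_\sigma|\ell(\nu_\sigma)|\qquad\text{or}\qquad\sum_{\ell(\nu_\sigma)<0}m_\sigma|\ell(\nu_\sigma)|,
\]
according to the side on which $t$ lies. By Lemma~\ref{lem:split}(3), both sums equal the multiplicity of $x$ in $C_R(\bu^0)$. Thus $\ell(\sum m_\sigma\nu_\sigma)=0$.

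This equation is linear in $\alpha_1$, so it holds for every linear form $\alpha_1$ on $V_S$. If $\alpha_1$ vanishes on $N_\tau$, then $\ell$ is a nonzero multiple of $\alpha_1$. It follows that $\sum m_\sigma\nu_\sigma$ is parallel to $\tau$, which is the balancing condition.

\smallskip
So $\Sigma$ is an effective tropical cycle. By \eqref{eq:C} and Proposition~\ref{prop:form}, the function $R-R_\Sigma$ does not depend on $u_0$ when $\bu$ is generic. By continuity the same holds for all $\bu$. As $R-R_\Sigma$ is symmetric, it is constant.
\end{proof}

\section{The tropical Chow variety}

We now use Theorem~\ref{thm:cvdw} to construct the parameter space. Theorem~\ref{thm:C} follows from Theorem~\ref{thm:chow} and Propositions~\ref{prop:dress} and~\ref{prop:real}.

The coefficient vector $c$ of a form of degree $\delta$, modulo constants, is a point of $\TP^{|M|-1}$. Different vectors can define the same function, so we pass to the lower convex hull
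\[
\kappa(c)_m=\min\sum_s\lambda_sc_{m_s}.
\]
The minimum is over the finitely many expressions $m=\sum\lambda_sm_s$ of $m$ as a convex combination, with all $\lambda_s>0$, of affinely independent elements of $M$. The map $\kappa$ is a continuous, piecewise linear retraction of $\TP^{|M|-1}$. By Legendre duality, $c$ and $c'$ define the same function up to a constant if and only if $\kappa(c)=\kappa(c')$.

\begin{definition}
The \emph{Chow point} of $\Sigma$ is $\kappa(c)$, where $c$ is any coefficient vector of $R_\Sigma$. The \emph{tropical Chow variety} $\TrCh(d,\delta,n)\subset\TP^{|M|-1}$ is the set of Chow points of effective tropical cycles of dimension $d$ and degree $\delta$ in $\TP^n$.
\end{definition}

\begin{theorem}\label{thm:chow}
Distinct cycles have distinct Chow points. The set $\TrCh(d,\delta,n)$ is compact, and meets each stratum of $\TP^{|M|-1}$ in the support of a rational fan (possibly empty). A sequence $\Sigma^t$ converges to $\Sigma$ in it if and only if $\Sigma^t\cdot\bu\to\Sigma\cdot\bu$ for every $\bu$.
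\end{theorem}
\begin{proof}
The first assertion is part of Proposition~\ref{prop:form}. By Theorem~\ref{thm:cvdw}, the set $\TrCh(d,\delta,n)$ is defined by $\kappa(c)=c$ together with (C1)--(C4).

We show that it is closed. Let $R^t\to R$, where the $R^t$ are Chow forms. Then (C1) clearly holds for $R$, and (C2) and (C3) hold by Lemma~\ref{lem:split}(2). For (C4), let $x$ occur in $C_R(\bu)$ and lie on $H_{v_0}\cap\ldots\cap H_{v_d}$. Choose points $x^t$ of $C_{R^t}(\bu)$ converging to $x$. Put $v^t_{ai}=v_{ai}+x_i-x^t_i$ if $x_i<\infty$, and $v^t_{ai}=v_{ai}$ otherwise. Then $v^t\to v$, and $x^t$ lies on every $H_{v_a^t}$ for large $t$. Hence $v^t\in\cV(R^t)$. Along a subsequence the same two monomials attain the minimum, so $v\in\cV(R)$.

On each stratum the defining conditions are first-order statements, without parameters, in $(\R,+,<)$. By quantifier elimination they define a finite union of relatively open rational cones. Being closed, this union is the support of a rational fan.

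Finally, the map $\Sigma\mapsto(\Sigma\cdot\bu)_\bu$ to $\prod_\bu\operatorname{Sym}^\delta\TP^n$ is continuous by Lemma~\ref{lem:split}(2), and injective by the proof of Proposition~\ref{prop:form}. Its source is compact and its target is Hausdorff, so it is an embedding.
\end{proof}

The \emph{Dressian} is the space of valuated matroids of rank $d+1$ on $[n+1]$, loops allowed. Its points are the tropical projective vectors $(p_B)_{|B|=d+1}$ such that $\min_{i\in E}(p_{J\cup i}+p_{E\setminus i})$ is infinite or attained at least twice, whenever $|J|=d$ and $|E|=d+2$. Here and below, $p$ is infinite on sets with fewer than $d+1$ elements.

\begin{proposition}\label{prop:dress}
The rule $c_{i_0\ldots i_d}=p_{\{i_0,\ldots,i_d\}}$ identifies the Dressian with $\TrCh(d,1,n)$.
\end{proposition}
\begin{proof}
For $\delta=1$ the map $\kappa$ is the identity, and (C2) always holds. The cycle $C_R(\bu)$ is the single point $q=q(\bu)$ with
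\[
q_i=\min_{i_1,\ldots,i_d}(c_{ii_1\ldots i_d}+u_{1i_1}+\ldots+u_{di_d}).
\]
For a sequence $J=(i_1,\ldots,i_d)$ and large $T$, define $\bu^J$ by $u_{ai_a}=0$, with all other entries equal to $T$.

Let $R$ be a Chow form. By (C1), $c$ is symmetric. If $c_{i_1i_1i_2\ldots i_d}$ were finite, the minimum in $\langle u^J_1,q(\bu^J)\rangle$ would be attained only at $i_1$, contrary to (C3). So $c$ comes from a vector $p$.

We claim that $\min_{l\in E}(q_l+p_{E\setminus l})$ is infinite or attained at least twice, for every $q=q(\bu)$. Suppose it is finite and attained only at $i$, and write $E\setminus i=\{l_0,\ldots,l_d\}$. Since $p_{E\setminus i}$ is finite, all $q_{l_a}$ are finite. Let $v_a$ agree with $-q$ at $i$ and $l_a$, and be very large elsewhere. Then $q$ lies on every $H_{v_a}$. The monomials of $R$ that involve no large entry and no repeated index correspond to the elements $l\in E$. Their values at $v$ are $q_l+p_{E\setminus l}-\sum_{j\in E}q_j$. The least of them is unique, which contradicts (C4) and proves the claim. As $T\to\infty$ we have $q_i(\bu^J)\to p_{J\cup i}$. So $p$ lies in the Dressian.

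Conversely, let $p$ lie in the Dressian. Then (C1) is clear. Condition (C3) holds because a minimal term of $R(u_1,u_1,u_2,\ldots,u_d)$ stays minimal when its two distinct indices $i_0,i_1$ are exchanged. Each $q(\bu)$ is a tropical linear combination of the vectors $(p_{J\cup i})_i$. It therefore lies on the tropical linear space of $p$, in the stratum given by the elements that are not loops. This space has dimension $d$ \cite[\S4.4]{MS}, so condition (c) of Theorem~\ref{thm:cvdw} holds.
\end{proof}

\begin{remark}
The proof shows that (C1)--(C3) hold for every vector $p$. So (C4) cannot be omitted from Theorem~\ref{thm:B}: it is the generalization of the tropical Pl\"ucker relations to higher degree.
\end{remark}

We finish by comparing with the classical Chow variety $\operatorname{Ch}(d,\delta,n)\subset\PP^{|M|-1}$, the closed subvariety formed by the Chow forms $F_X$ of effective cycles \cite[Chapter 4]{GKZ}. We tropicalize a cycle $X$ componentwise, taking each component in the torus orbit that contains its generic point. We write $\Trop(\operatorname{Ch}(d,\delta,n))$ for the closure in $\TP^{|M|-1}$ of the set of valuations of points of $\operatorname{Ch}(d,\delta,n)$. In each stratum this is the tropicalization of the intersection with the corresponding torus orbit \cite[\S6.2]{MS}. The first assertion below is essentially \cite[Proposition 3.2]{Fang}.

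\begin{proposition}\label{prop:real}
The tropicalization of $F_X$ is $R_{\Trop(X)}$. Consequently $\kappa$ maps $\Trop(\operatorname{Ch}(d,\delta,n))$ onto the closure of the set of cycles $\Trop(X)$ in $\TrCh(d,\delta,n)$, and this closure is polyhedral in each stratum. If the valuation is onto $\R$, the set of cycles $\Trop(X)$ is already closed.
\end{proposition}
\begin{proof}
Chow forms are multiplicative, so we may assume that $X$ is irreducible. Passing to the smallest coordinate subspace containing $X$, we may assume that $X$ meets the torus, in a subvariety $X^\circ$. Let $G$ be the hyperplane $\sum h_i=0$ in the torus. The incidence variety of pairs consisting of a point of $X$ and $d+1$ hyperplanes through it is birational to $\{F_X=0\}$; see \cite[Chapter 3, \S2]{GKZ}. Hence the monomial map $(x,h_0,\ldots,h_d)\mapsto(h_0/x,\ldots,h_d/x)$ sends $X^\circ\times G^{d+1}$ birationally to this hypersurface. By the Sturmfels--Tevelev formula, the tropicalization of $F_X$ has weighted hypersurface $D_\cA(\Trop(X))$. Since $F_X$ is divisible by no variable, its tropicalization is $R_{\Trop(X)}$.

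So the Chow point of $\Trop(X)$ is the image under $\kappa$ of the valuation of the coefficient vector of $F_X$. The second assertion follows because $\kappa$ is continuous and piecewise linear, and $\Trop(\operatorname{Ch}(d,\delta,n))$ is compact and polyhedral in each stratum. If the valuation is onto $\R$, every point of $\Trop(\operatorname{Ch}(d,\delta,n))$ is the valuation of a point of $\operatorname{Ch}(d,\delta,n)$, by the Fundamental Theorem of tropical geometry \cite[\S3.2]{MS}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:B} describes the image of $\Sigma\mapsto R_\Sigma$. The objects $R_\Sigma$ and $Z_\Sigma$ determine each other through $\Sigma$, but we do not give an intrinsic description of the cycles $Z_\Sigma$ among all codimension-one cycles of $\TrGr(k,n)$.
\end{remark}

\end{document}
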